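\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\xto}{\xrightarrow}
\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
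\DeclareMathOperator{\Co}{Cone}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Derived equivalence versus perverse equivalence]{Derived equivalent symmetric algebras that are not related by perverse equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouquier asked whether two derived equivalent symmetric algebras can always be related by a sequence of perverse equivalences. We answer this question in the negative over every field. If the field is not algebraic over a finite field, we construct infinitely many pairwise derived equivalent symmetric algebras, all of dimension $512$, no two of which are related by a sequence of perverse equivalences, or even by a sequence of arbitrary two-term tilting complexes. To this end, we attach a symmetric algebra to each tuple of automorphisms of a local symmetric algebra, and we prove that two-term tilting complexes change the tuple only by Hurwitz moves. We then construct a four-term tilting complex which changes a numerical invariant of these moves.
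\end{abstract}

\maketitle

\section{Introduction}

By Rickard's theorem \cite{Ri89a}, the algebras derived equivalent to a given algebra are the endomorphism algebras of its tilting complexes.
For symmetric algebras, the basic source of tilting complexes is the two-term construction of Okuyama and Rickard \cite{Ok97}, which is a case of silting mutation \cite{AI12}.
Chuang and Rouquier placed this construction in their theory of perverse equivalences \cite{Ro06,CR17}.
Many derived equivalences in block theory are composites of perverse ones, and Brou\'e's conjecture has been verified in a number of cases by searching for such equivalences \cite{CrR13}.
In his 2006 ICM address, Rouquier asked whether these equivalences always suffice.

\begin{question}[{\cite[Section 2.6]{Ro06}}]\label{que:Rouquier}
\leavevmode
\begin{enumerate}
\item Is every derived equivalence between finite-dimensional symmetric algebras a composite of perverse equivalences?
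\item Can two derived equivalent symmetric algebras at least be related by some sequence of perverse equivalences?
\end{enumerate}
\end{question}

For a representation-finite symmetric algebra, all tilting complexes are connected by mutations \cite{Ai13}.
In general this fails, as Dugas showed by comparing a spherical twist with an automorphism of the algebra \cite{Du19}.
His method bears on (1) but not on (2), because an autoequivalence does not change endomorphism algebras.
The closest earlier work on (2) concerns Brauer graph algebras, for which derived equivalence is coarser than the relation generated by Kauer moves, that is, by irreducible mutations (see \cite{An07,OZ22}).
The derived equivalence class of a Brauer graph algebra contains only finitely many basic algebras by \cite{AZ22}.

Our purpose is to answer Question \ref{que:Rouquier}(2) in the negative, and to show that a single derived equivalence class can split into infinitely many classes.
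We work with the following relation, which allows arbitrary two-term tilting complexes in place of mutations.

\begin{definition}[Definition \ref{def:two-term}]
Two algebras $A$ and $B$ are \emph{two-term equivalent} if there are algebras $A=B_{0},B_{1},\ldots,B_{l}=B$ such that each $B_{i+1}$ is isomorphic to the endomorphism algebra of a two-term tilting complex over $B_{i}$.
\end{definition}

Symmetric algebras related by a sequence of perverse equivalences are two-term equivalent (Proposition \ref{prop:perverse}).
Our main result reads as follows.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro_main}
Let $\kk$ be a field.
\begin{enumerate}
\item If $\kk$ is not algebraic over a finite field, then there are infinitely many pairwise derived equivalent symmetric $\kk$-algebras, each of dimension $512$ and with eight simple modules, no two of which are two-term equivalent.
\item For arbitrary $\kk$ and every $N\geq 1$, there are $N$ pairwise derived equivalent symmetric $\kk$-algebras with eight simple modules, no two of which are two-term equivalent.
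\end{enumerate}
In both cases, no two of the algebras are related by a sequence of perverse equivalences.
\end{theorem}

The algebras are built from semiorthogonal sequences whose members have a local endomorphism algebra $Z$ in place of $\kk$.
The automorphisms of $Z$ then provide gluing parameters.
More precisely, we fix a commutative local symmetric algebra $Z$ with a group $G$ of automorphisms, and we attach a symmetric algebra $A(g)$ to each $g=(g_{1},\ldots,g_{n})\in G^{n}$ (Definition \ref{def:algebra}).
Two tuples are called \emph{Hurwitz equivalent} if they are related by cyclic rotations and the moves
\[
(\ldots,g_{i},g_{i+1},\ldots)\longleftrightarrow(\ldots,g_{i}g_{i+1}^{-1}g_{i},g_{i},\ldots).
\]
We determine the two-term equivalence class of $A(g)$ completely.

\begin{theorem}[Theorem \ref{thm:classification}]
A basic algebra is two-term equivalent to $A(g)$ if and only if it is isomorphic to $A(g')$ for some $g'$ which is Hurwitz equivalent to $g$.
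\end{theorem}

Derived equivalence allows a further move.
It is obtained by applying a version of Dugas's spherical twist, with coefficients in $Z$, to two blocks of vertices at the same time.

\begin{theorem}[Theorem \ref{thm:twist}]
Let $g\in G^{8}$, and put $h:=g_{4}g_{3}^{-1}g_{2}g_{1}^{-1}$ and $h':=g_{8}g_{7}^{-1}g_{6}g_{5}^{-1}$.
Then $A(g)$ is derived equivalent to $A(hg_{1},\ldots,hg_{4},h'g_{5},\ldots,h'g_{8})$.
\end{theorem}

Theorem \ref{thm:intro_main} follows by iterating this move on a tuple in a dihedral group.
We make no claim about Question \ref{que:Rouquier} for the narrower class of blocks of finite groups.

\subsection*{Notation and convention}

We fix a field $\kk$.
Unless it is a ring of polynomial matrices, an algebra is a finite-dimensional $\kk$-algebra, and isomorphisms and functors are $\kk$-linear.
We use right modules, so that $\Hom_{A}(eA,fA)=fAe$ for idempotents $e,f\in A$.
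The trivial extension of $A$ is $A\ltimes A^{\ast}$, where $A^{\ast}$ is the $\kk$-dual of $A$. It is a symmetric algebra.

We write $\per A$ for the homotopy category of bounded complexes of finitely generated projective $A$-modules, and $\thick(X_{1},\ldots,X_{l})$ for the thick subcategory generated by $X_{1},\ldots,X_{l}$.
An unadorned $\Hom$ is taken in this homotopy category.
A complex $T\in\per A$ is \emph{tilting} if $\Hom(T,T[p])=0$ for $p\neq 0$ and $\thick(T)=\per A$.
It is \emph{two-term} if it is isomorphic to a complex concentrated in degrees $-1$ and $0$.
By passing to a complex with radical differentials, one sees that $T$ is two-term if and only if
\begin{align}\label{eq:two-term}
\Hom(A,T[p])=0\quad(p>0)\qquad\text{and}\qquad\Hom(T,A[p])=0\quad(p>1).
\end{align}

\section{A family of symmetric algebras}

This section introduces the algebras $A(g)$, together with a numerical invariant that will separate them.

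\subsection{Definition and basic properties}

Let $W\neq 0$ be a finite-dimensional vector space with a non-degenerate symmetric bilinear form $\beta$, and let $G\subseteq\GL(W)$ be the isometry group of $\beta$.
Consider the commutative local algebra
\[
Z:=\kk\oplus W\oplus\kk\omega,\qquad ww'=\beta(w,w')\omega,\quad w\omega=\omega^{2}=0\quad(w,w'\in W).
\]
The coefficient of $\omega$ is a symmetrizing form $\tau\colon Z\to\kk$.
The group $G$ acts on $Z$ by algebra automorphisms which fix $\omega$ and preserve $\tau$.

Put $R:=Z\times Z$, with orthogonal idempotents $x:=(1,0)$ and $y:=(0,1)$.
For $\gamma\in G$, let
\[
Z_{\gamma}:=\{(\gamma z,z)\mid z\in Z\}\subseteq R.
\]
This is a subalgebra of $R$, and both projections $Z_{\gamma}\to Z$ are isomorphisms.
From now on, let $n\geq 3$.

\begin{definition}\label{def:algebra}
For $g=(g_{1},\ldots,g_{n})\in G^{n}$, let
\[
\Lambda(g):=
\begin{pmatrix}
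Z_{g_{1}}&0&\cdots&0\\
R&Z_{g_{2}}&\ddots&\vdots\\
\vdots&\ddots&\ddots&0\\
R&\cdots&R&Z_{g_{n}}
\end{pmatrix}
\subseteq M_{n}(R)
\qquad\text{and}\qquad
A(g):=\Lambda(g)\ltimes\Lambda(g)^{\ast}.
\]
\end{definition}

The diagonal matrix units $e_{1},\ldots,e_{n}$ form a complete set of primitive orthogonal idempotents of both algebras.
The algebra $A(g)$ is basic and symmetric, and its dimension is $2n^{2}\dim_{\kk}Z$.
The next description exhibits its cyclic symmetry.

\begin{lemma}\label{lem:model}
Let $\Omega(g):=\Lambda(g)\oplus tM_{n}(R[t])\subseteq M_{n}(R[t])$, where $t$ is a variable.
\begin{enumerate}
\item We have $A(g)\cong\Omega(g)/t\Omega(g)$.
\item There is an isomorphism $A(g_{1},\ldots,g_{n})\cong A(g_{2},\ldots,g_{n},g_{1})$ sending $e_{i}$ to $e_{i-1}$, where the indices are read modulo $n$.
\item The exchange of the two factors of $R$ induces an isomorphism $A(g)\cong A(g_{1}^{-1},\ldots,g_{n}^{-1})$.
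\end{enumerate}
\end{lemma}
\begin{proof}
(1) The linear form $\tau_{R}(z,z'):=\tau(z)-\tau(z')$ is a symmetrizing form on $R$, and it vanishes on each $Z_{\gamma}$.
Hence $(X,Y)\mapsto\tau_{R}(\tr XY)$ is a non-degenerate symmetric associative bilinear form on $M_{n}(R)$ which vanishes on $\Lambda(g)\times\Lambda(g)$.
The dimension of $\Lambda(g)$ is half that of $M_{n}(R)$, so $\Lambda(g)$ is its own orthogonal space.
Thus $\Lambda(g)^{\ast}\cong M_{n}(R)/\Lambda(g)$ as $\Lambda(g)$-bimodules.
On the other hand, $\Omega(g)/t\Omega(g)$ is the direct sum of $\Lambda(g)$ and the square-zero ideal $tM_{n}(R)/t\Lambda(g)$.

(2) The $(j,i)$-entry of $\Omega(g)$ is $R[t]$ for $j>i$, is $Z_{g_{i}}+tR[t]$ for $j=i$, and is $tR[t]$ for $j<i$.
Conjugating by $\diag(t^{-1},1,\ldots,1)$ and moving the first index to the last position carries $\Omega(g)$ onto $\Omega(g_{2},\ldots,g_{n},g_{1})$.
Now apply (1).

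(3) The exchange carries $Z_{\gamma}$ onto $Z_{\gamma^{-1}}$.
\end{proof}

We next recover $g$ from $A(g)$, up to the evident ambiguities.

\begin{lemma}\label{lem:isomorphism}
Suppose that $A(g)\cong A(g')$ for $g,g'\in G^{n}$.
After rotating $g'$ cyclically, and replacing all of its entries by their inverses if necessary, there are $u,v\in\GL(W)$ such that $g'_{i}=ug_{i}v^{-1}$ for all $i$.
\end{lemma}
\begin{proof}
We first describe the initial radical layers of $A:=A(g)$.
Put $J:=\rad A$, and read the indices modulo $n$.
For $i\neq j$, Lemma \ref{lem:model}(1) identifies $e_{j}Ae_{i}$ with $R$, by taking the coefficient of $1$ if $j>i$ and that of $t$ if $j<i$.
The algebras $e_{i}Ae_{i}$ and $e_{j}Ae_{j}$ act on this space through their quotients $Z_{g_{i}}$ and $Z_{g_{j}}$.
For distinct $i,j,l$, the product $e_{l}Ae_{j}\times e_{j}Ae_{i}\to e_{l}Ae_{i}$ is the multiplication of $R$ if $(i,j,l)$ is in cyclic order, and is zero otherwise.
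Finally, $e_{i}Ae_{j}Ae_{i}$ is the kernel of $e_{i}Ae_{i}\to Z_{g_{i}}$ whenever $j\neq i$.
It follows that the nonzero components of $J/J^{2}$ are
\[
W_{i}:=e_{i}(J/J^{2})e_{i}=\{(g_{i}w,w)\mid w\in W\}
\qquad\text{and}\qquad
K_{i}:=e_{i+1}(J/J^{2})e_{i}=\kk x\oplus\kk y,
\]
and that
\[
e_{i+1}(J^{2}/J^{3})e_{i}=W\times W
\qquad\text{and}\qquad
e_{i+2}(J^{2}/J^{3})e_{i}=\kk x\oplus\kk y.
\]
The products with values in the last two spaces are computed coordinatewise.

Let $\phi\colon A(g)\to A(g')$ be an isomorphism.
After composing it with an inner automorphism, we may suppose that it permutes the idempotents $e_{i}$.
This permutation is a rotation by the description of $J/J^{2}$.
By Lemma \ref{lem:model}(2), we may therefore suppose that $\phi(e_{i})=e_{i}$ for all $i$.

Two nonzero elements of $K_{i+1}$ and $K_{i}$ have product zero in $J^{2}/J^{3}$ precisely when one lies in $\kk x$ and the other in $\kk y$.
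Hence $\phi$ permutes the two lines $\kk x$ and $\kk y$ in each $K_{i}$, and this permutation does not depend on $i$.
By Lemma \ref{lem:model}(3), we may suppose that it is trivial.

The map induced by $\phi$ on $W_{i}$ has the form $(w,w')\mapsto(u_{i}w,v_{i}w')$, where $u_{i},v_{i}\in\GL(W)$ satisfy $u_{i}g_{i}=g'_{i}v_{i}$.
Let $\ell\in W_{i}$ and $\ell'\in W_{i+1}$.
For $x\in K_{i}$, the equality $\ell'x=x\ell$ holds in $J^{2}/J^{3}$ if and only if $\ell$ and $\ell'$ have the same first coordinate.
Since $\phi$ preserves this condition, we have $u_{i+1}=u_{i}$.
The same argument with $y$ gives $v_{i+1}=v_{i}$.
\end{proof}

\subsection{Hurwitz equivalence and the index}

We now turn to the tuples themselves.
The following move is the usual braid group action associated with the core of a group (see \cite{Wa92}).

\begin{definition}\label{def:Hurwitz}
For $1\leq i<n$, the $i$-th \emph{Hurwitz move} replaces the entries $(g_{i},g_{i+1})$ of $g\in G^{n}$ by $(g_{i}g_{i+1}^{-1}g_{i},g_{i})$.
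Its inverse replaces them by $(g_{i+1},g_{i+1}g_{i}^{-1}g_{i+1})$.
\emph{Hurwitz equivalence} is the equivalence relation on $G^{n}$ generated by these moves and the cyclic rotation.
\end{definition}

\begin{definition}\label{def:index}
For $g\in G^{n}$, let $H(g)$ be the subgroup of $\GL(W)\times\GL(W)$ generated by the elements $(g_{i}g_{j}^{-1},g_{i}^{-1}g_{j})$ for $1\leq i,j\leq n$.
Let $H_{1}(g)$ and $H_{2}(g)$ be its images under the two projections.
The \emph{index} of $g$ is
\[
\ind(g):=[H_{1}(g)\times H_{2}(g):H(g)]\in\{1,2,\ldots,\infty\}.
\]
\end{definition}

\begin{proposition}\label{prop:index}
If $g$ and $g'$ are Hurwitz equivalent, or if $A(g)\cong A(g')$, then $\ind(g)=\ind(g')$.
\end{proposition}
\begin{proof}
Let $\Gamma(g)\subseteq\GL(W\oplus W)$ be the group generated by the involutions
\[
\sigma_{i}:=\begin{pmatrix}0&g_{i}\\ g_{i}^{-1}&0\end{pmatrix}\qquad(1\leq i\leq n).
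\]
Since $\sigma_{i}\sigma_{j}=\diag(g_{i}g_{j}^{-1},g_{i}^{-1}g_{j})$, the group $H(g)$ consists of the block diagonal elements of $\Gamma(g)$.
The $i$-th Hurwitz move replaces $(\sigma_{i},\sigma_{i+1})$ by $(\sigma_{i}\sigma_{i+1}\sigma_{i},\sigma_{i})$, and the rotation permutes the generators.
Hence $\Gamma(g)$ and $H(g)$ depend only on the Hurwitz equivalence class of $g$.

Inverting all entries of $g$ exchanges the two coordinates of $H(g)$.
Replacing each $g_{i}$ by $ug_{i}v^{-1}$ conjugates $H(g)$ by $(u,v)$.
Neither operation changes the index, so the second case follows from Lemma \ref{lem:isomorphism}.
\end{proof}

The tuples that we shall use are the following.

\begin{example}\label{ex:dihedral}
Let $D=\langle r,s\rangle\subseteq G$ be a finite or infinite dihedral group, where $s^{2}=1$ and $srs=r^{-1}$.
For $m\geq 1$, put
\[
g^{(m)}:=(r^{m}s,\ r^{m+1}s,\ r^{m},\ r^{m},\ 1,\ 1,\ 1,\ 1)\in G^{8}.
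\]
The group $H(g^{(m)})$ is generated by the products $\sigma_{i}\sigma_{8}$, that is, by
\[
(r^{m}s,r^{m}s),\qquad(r^{m+1}s,r^{m+1}s),\qquad(r^{m},r^{-m}).
\]
The first two elements generate the diagonal of $D\times D$, and the third one is $(r^{2m},1)$ times a diagonal element.
Since $\langle r^{2m}\rangle$ is normal in $D$, we obtain
\[
H(g^{(m)})=\{(\gamma,\gamma')\in D\times D\mid\gamma^{-1}\gamma'\in\langle r^{2m}\rangle\}.
\]
Thus $\ind(g^{(m)})=[D:\langle r^{2m}\rangle]$.
This equals $4m$ whenever the order of $r$ is infinite or divisible by $2m$.
\end{example}

\begin{remark}
The following picture explains the definitions, but it is not needed in the proofs.
With $\kk$ in place of $Z$, the algebra $A(g)$ becomes a Brauer graph algebra whose graph has two vertices and $n$ parallel edges.
Its surface has a hyperelliptic involution which preserves every edge, and this is the automorphism exploited in \cite{Du19}.
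The tuple $g$ is a local system on the surface, and $\Gamma(g)$ is the monodromy group of its direct image on the quotient.
Branched coverings are used for a related purpose in \cite{CHS23}, where they distinguish braid orbits of exceptional sequences.
\end{remark}

\section{Tilting complexes}

In this section, we produce two kinds of tilting complexes over $A(g)$, and we show that the first kind accounts for all two-term tilting complexes.
Both kinds are induced from $\Lambda(g)$ by means of the following result.

\begin{proposition}[{\cite{Ri89a}, \cite[Theorem 3.1]{Ri89b}}]\label{prop:Rickard}
Let $T$ be a tilting complex over an algebra $\Lambda$, and put $\Lambda':=\End(T)$.
\begin{enumerate}
\item There is a triangle equivalence $\per\Lambda\to\per\Lambda'$ sending $T$ to $\Lambda'$.
\item The complex $T\otimes_{\Lambda}(\Lambda\ltimes\Lambda^{\ast})$ is a tilting complex over $\Lambda\ltimes\Lambda^{\ast}$, and its endomorphism algebra is isomorphic to $\Lambda'\ltimes(\Lambda')^{\ast}$.
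\end{enumerate}
\end{proposition}

\subsection{Hurwitz moves}

Fix $g\in G^{n}$, and put $\Lambda:=\Lambda(g)$ and $P_{i}:=e_{i}\Lambda$.
Then $\Hom(P_{i},P_{j})$ equals $R$ for $i<j$, equals $Z_{g_{i}}$ for $i=j$, and vanishes for $i>j$.
Composition is multiplication in $R$.
Hence the two projections $R\to Z$ define triangle functors
\[
\Phi_{1},\Phi_{2}\colon\per\Lambda\to\per Z
\]
which send each $P_{i}$ to $Z$, and which send a morphism $(z,z')$ to multiplication by $z$ and by $z'$, respectively.
We use them to compute endomorphism algebras.

\begin{definition}\label{def:standard}
Let $c\in\ZZ$, and let $T_{1},\ldots,T_{n}\in\per\Lambda$ be equipped with isomorphisms $\Phi_{1}T_{j}\cong Z[c]$ and $\Phi_{2}T_{j}\cong Z$.
Each morphism $f\colon T_{i}\to T_{j}$ then determines an element $\Phi(f):=(\Phi_{1}f,\Phi_{2}f)$ of $R$.
Given $g'\in G^{n}$, we call the pair $(i,j)$ \emph{standard for $g'$} if $\Hom(T_{i},T_{j}[p])=0$ for $p\neq 0$ and $\Phi$ maps $\Hom(T_{i},T_{j})$ bijectively onto $e_{j}\Lambda(g')e_{i}\subseteq R$.
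\end{definition}

\begin{lemma}\label{lem:recognition}
Keep the setting of Definition \ref{def:standard}.
\begin{enumerate}
\item Let $i<j$. If $T_{i}\in\thick(P_{1},\ldots,P_{l})$ and $T_{j}\in\thick(P_{l+1},\ldots,P_{n})$ for some $l$, then $(i,j)$ and $(j,i)$ are standard for every $g'$.
\item If all pairs are standard for $g'$ and $\thick(T_{1},\ldots,T_{n})=\per\Lambda$, then $\bigoplus_{j}T_{j}$ is a tilting complex with endomorphism algebra $\Lambda(g')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $X\in\thick(P_{1},\ldots,P_{l})$, $Y\in\thick(P_{l+1},\ldots,P_{n})$ and $p\in\ZZ$, we have $\Hom(Y,X[p])=0$, and the natural map
\[
\Hom(X,Y[p])\to\Hom(\Phi_{1}X,\Phi_{1}Y[p])\times\Hom(\Phi_{2}X,\Phi_{2}Y[p])
\]
is bijective.
Indeed, both claims hold for the given generators, and they pass to cones and direct summands.
For $X=T_{i}$ and $Y=T_{j}$, the right-hand side is $R$ if $p=0$ and is zero otherwise.

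(2) This holds because $\Phi$ is linear and takes composition to multiplication in $R$.
\end{proof}

As a first application, we realize the Hurwitz moves by mutations.

\begin{proposition}\label{prop:mutation}
For $1\leq i<n$, consider the complexes
\[
U:=\bigl(P_{i}^{\oplus 2}\xto{(x\ y)}P_{i+1}\bigr)
\qquad\text{and}\qquad
V:=\bigl(P_{i}\xto{\binom{x}{y}}P_{i+1}^{\oplus 2}\bigr),
\]
where $U$ lies in degrees $0,1$ and $V$ lies in degrees $-1,0$.
\begin{enumerate}
\item $U\oplus\bigoplus_{j\neq i+1}P_{j}$ is a tilting complex with endomorphism algebra $\Lambda(g')$, where $g'$ is obtained from $g$ by the $i$-th Hurwitz move.
\item $V\oplus\bigoplus_{j\neq i}P_{j}$ is a tilting complex with endomorphism algebra $\Lambda(g'')$, where $g''$ is obtained from $g$ by the inverse of this move.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We apply Lemma \ref{lem:recognition} with $c=0$ to the sequence
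\[
(P_{1},\ldots,P_{i-1},U,P_{i},P_{i+2},\ldots,P_{n}),
\]
which clearly generates $\per\Lambda$.
The isomorphism $\Phi_{1}U\cong Z$ is given by the second copy of $P_{i}$, and $\Phi_{2}U\cong Z$ is given by the first copy.
By Lemma \ref{lem:recognition}(1), only the morphisms $P_{i}\to U[p]$, $U\to P_{i}[p]$ and $U\to U[p]$ require attention.

The map $(x\ y)\colon Z_{g_{i}}^{\oplus 2}\to R$ is bijective, so $\Hom(P_{i},U[p])=0$ for all $p$.

Since $\Hom(P_{i+1},P_{i})=0$, we have $\Hom(U,P_{i}[p])=0$ for $p\neq 0$ and $\Hom(U,P_{i})=Z_{g_{i}}^{\oplus 2}$.
The map $\Phi$ sends $(f,f')\in Z_{g_{i}}^{\oplus 2}$ to $xf'+yf$, and hence it is a bijection onto $R$.

Finally, the triangle $P_{i+1}[-1]\to U\to P_{i}^{\oplus 2}\to P_{i+1}$ gives
\[
\Hom(U,U[p])\cong\Hom(P_{i+1}[-1],U[p]).
\]
This space is zero for $p\neq 0$ and is $Z_{g_{i+1}}$ for $p=0$.
For $z\in Z$, let $f$ be the endomorphism of $U$ which is $(g_{i+1}z,z)$ on $P_{i+1}$, and which is $(g_{i+1}z,g_{i}^{-1}g_{i+1}z)$ and $(g_{i}z,z)$ on the first and the second copy of $P_{i}$.
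Then $\Phi(f)=(g_{i}z,g_{i}^{-1}g_{i+1}z)$.
As $z$ varies, these elements fill $Z_{\gamma}$ for $\gamma=g_{i}g_{i+1}^{-1}g_{i}$.
By comparing dimensions, we see that $\Phi$ maps $\End(U)$ bijectively onto $Z_{\gamma}$.

(2) Since $R$ is commutative, transposing matrices and reversing the order of the indices gives $\Lambda(g)^{\op}\cong\Lambda(g_{n},\ldots,g_{1})$.
The duality $\Hom_{\Lambda}(-,\Lambda)$ therefore reduces the claim to (1).
\end{proof}

\subsection{Twisting two blocks}

We now construct a derived equivalence of a different nature.
With $\kk$ in place of $Z$, the complex $E$ below is a spherical object of $\thick(P_{1},\ldots,P_{4})$, and the complexes $T_{j}$ are the twists of the $P_{j}$ in the sense of \cite{ST01}, as in \cite{Du19}.
The point to be added is that the twist changes the gluing parameters.

Let $n\geq 4$ and put $h:=g_{4}g_{3}^{-1}g_{2}g_{1}^{-1}$.
Consider the complex
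\[
E:=\bigl(P_{1}\xto{y}P_{2}\xto{x}P_{3}\xto{y}P_{4}\bigr)
\]
in degrees $0,1,2,3$.
Then $\Phi_{2}E\cong 0$ and $\Phi_{1}E\cong Z\oplus Z[-3]$, where the two summands come from $P_{1}$ and $P_{4}$.

\begin{lemma}\label{lem:E}
Let $1\leq j\leq 4$.
\begin{enumerate}
\item We have $\Hom(P_{j},E[p])=0$ for $p\neq 3$, and $f\mapsto(\Phi_{1}f)(1)$ is a bijection $\Hom(P_{j},E[3])\to H^{3}(\Phi_{1}E)=Z$.
\item For $X\in\thick(P_{1},\ldots,P_{4})$ and $p\in\ZZ$, evaluation of $\Phi_{1}f$ at $1\in Z=H^{0}(\Phi_{1}E)$ is a bijection $\Hom(E,X[p])\to H^{p}(\Phi_{1}X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complexes computing $\Hom(P_{j},E[\ast])$ and $\Hom(E,P_{j}[\ast])$ both have the form
\[
0\to Z_{g_{j}}\to R\to\cdots\to R\to 0,
\]
and they end in degree $3$ and in degree $0$, respectively.
If there is no term $R$, then the first projection identifies the cohomology $Z_{g_{j}}$ with $Z$.
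Otherwise the differentials are, up to sign, the multiplications by $x$ and $y$ in alternation, the last one being $y$.
Multiplication by $x$ maps $Z_{g_{j}}$ bijectively onto $Rx$, which is the kernel of multiplication by $y$, and the same holds with $x$ and $y$ exchanged.
Hence the only cohomology is $R/Ry$ at the last place, and the first projection again identifies it with $Z$.

This proves (1), and it proves (2) for $X=P_{j}$.
The map in (2) is a morphism of cohomological functors of $X$, so it is bijective on all of $\thick(P_{1},\ldots,P_{4})$.
\end{proof}

For $1\leq j\leq 4$, let $f_{j}\colon E\to P_{j}$ be the chain map whose component $P_{1}\to P_{j}$ is the identity if $j=1$ and is $x$ otherwise.
Form the triangle
\begin{align}\label{eq:twist}
E\xto{f_{j}}P_{j}\to T_{j}\to E[1].
\end{align}
The morphism $\Phi_{1}f_{j}$ is the projection $Z\oplus Z[-3]\to Z$.
Therefore \eqref{eq:twist} provides isomorphisms
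\begin{align}\label{eq:framing}
\Phi_{1}T_{j}\cong H^{3}(\Phi_{1}E)[-2]=Z[-2]
\qquad\text{and}\qquad
\Phi_{2}T_{j}\cong\Phi_{2}P_{j}=Z.
\end{align}
We use them to define $\Phi$ on morphisms between the $T_{j}$.

\begin{lemma}\label{lem:block}
Let $1\leq i,j\leq 4$.
\begin{enumerate}
\item $\Hom(T_{i},T_{j}[p])=0$ for $p\neq 0$.
\item $\Phi$ maps $\Hom(T_{i},T_{j})$ bijectively onto $\{(hz,z')\mid(z,z')\in\Hom(P_{i},P_{j})\}$.
\item $\thick(T_{1},\ldots,T_{4})=\thick(P_{1},\ldots,P_{4})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply $\Hom(P_{i},-)$ to \eqref{eq:twist} and use Lemma \ref{lem:E}(1).
We find that $\Hom(P_{i},T_{j}[p])$ vanishes for $p\notin\{0,2\}$, that $\Hom(P_{i},T_{j})\cong\Hom(P_{i},P_{j})$, and that $f\mapsto(\Phi_{1}f)(1)$ is a bijection $\Hom(P_{i},T_{j}[2])\to H^{2}(\Phi_{1}T_{j})$.
By Lemma \ref{lem:E}(2), we have $\Hom(E,T_{j}[p])\cong H^{p}(\Phi_{1}T_{j})$, which vanishes for $p\neq 2$.
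Since $(\Phi_{1}f_{i})(1)=1$, composition with $f_{i}$ is a bijection
\[
\Hom(P_{i},T_{j}[2])\to\Hom(E,T_{j}[2]).
\]
Now apply $\Hom(-,T_{j})$ to the triangle defining $T_{i}$.
This gives (1), and it also gives
\begin{align}\label{eq:dimension}
\dim_{\kk}\Hom(T_{i},T_{j})=\dim_{\kk}\Hom(P_{i},P_{j}).
\end{align}

(2) Let $a=(z,z')\in\Hom(P_{i},P_{j})$.
Put $z_{1}:=g_{1}^{-1}z$, $z_{2}:=g_{2}z_{1}$ and $z_{3}:=g_{3}^{-1}z_{2}$, so that $g_{4}z_{3}=hz$.
The elements
\[
(z,z_{1})\in Z_{g_{1}},\qquad(z_{2},z_{1})\in Z_{g_{2}},\qquad(z_{2},z_{3})\in Z_{g_{3}},\qquad(hz,z_{3})\in Z_{g_{4}}
\]
are the components of a chain map $a_{E}\colon E\to E$.
Under Lemma \ref{lem:E}(2), both $af_{i}$ and $f_{j}a_{E}$ correspond to $z$, so they are equal in $\per\Lambda$.
Hence $(a_{E},a)$ extends to a morphism of triangles, with third component $\tilde{a}\colon T_{i}\to T_{j}$.
By \eqref{eq:framing}, we have $\Phi(\tilde{a})=(hz,z')$.
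Thus the image of $\Phi$ contains the space in the statement, and \eqref{eq:dimension} completes the proof of (2).

(3) Put $\mathcal{T}:=\thick(T_{1},\ldots,T_{4})$ and $C:=\Co(x\colon P_{2}\to P_{3})$.
Since $xf_{2}=f_{3}$, the octahedral axiom gives a triangle $T_{2}\to T_{3}\to C\to T_{2}[1]$, and so $C\in\mathcal{T}$.
Up to shift, $T_{1}$ is isomorphic to the subcomplex $(P_{2}\to P_{3}\to P_{4})$ of $E$, which is an extension of shifts of $C$ and $P_{4}$.
Hence $P_{4}\in\mathcal{T}$.
The triangles \eqref{eq:twist} now show that $E\in\mathcal{T}$, and then that $P_{j}\in\mathcal{T}$ for all $j\leq 4$.
The reverse inclusion is clear.
\end{proof}

Because of the shift in \eqref{eq:framing}, we cannot leave the remaining projective modules as they are.
We remove this difficulty by twisting them as well.

\begin{theorem}\label{thm:twist}
Let $g\in G^{8}$, and put
\[
h:=g_{4}g_{3}^{-1}g_{2}g_{1}^{-1},\qquad
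h':=g_{8}g_{7}^{-1}g_{6}g_{5}^{-1},\qquad
g':=(hg_{1},\ldots,hg_{4},h'g_{5},\ldots,h'g_{8}).
\]
Then $A(g)$ has a four-term tilting complex with endomorphism algebra $A(g')$.
In particular, $A(g)$ and $A(g')$ are derived equivalent.
\end{theorem}
\begin{proof}
Let $T_{1},\ldots,T_{4}$ be as in \eqref{eq:twist}, and construct $T_{5},\ldots,T_{8}$ in the same way from $P_{5},\ldots,P_{8}$.
These complexes lie in degrees $-1,0,1,2$.
Lemmas \ref{lem:E} and \ref{lem:block} involve only the morphisms within one block, so they apply to the second block with $h'$ in place of $h$.
By \eqref{eq:framing}, we are in the setting of Definition \ref{def:standard} with $c=-2$.

The automorphism $(z,z')\mapsto(hz,z')$ of $R$ carries $Z_{g_{i}}$ onto $Z_{hg_{i}}$.
Hence every pair of indices in the same block is standard for $g'$ by Lemma \ref{lem:block}(1) and (2).
The remaining pairs are standard by Lemma \ref{lem:recognition}(1), and $T_{1},\ldots,T_{8}$ generate $\per\Lambda(g)$ by Lemma \ref{lem:block}(3).
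Thus $\bigoplus_{j}T_{j}$ is a tilting complex with endomorphism algebra $\Lambda(g')$.
It remains to apply Proposition \ref{prop:Rickard}(2).
\end{proof}

\subsection{Two-term tilting complexes}

In this subsection, we show that an arbitrary two-term tilting complex over $A(g)$ can be reduced to a stalk complex by the mutations of Proposition \ref{prop:mutation}.
The reduction is a form of the Euclidean algorithm.

\begin{proposition}\label{prop:reduction}
Let $g\in G^{n}$, and let $T$ be a basic two-term tilting complex over $A(g)$.
Then $\End(T)\cong A(g')$ for some $g'$ which is Hurwitz equivalent to $g$.
\end{proposition}
\begin{proof}
Put $A:=A(g)$, $J:=\rad A$ and $Q_{i}:=e_{i}A$.
Write $T=(T^{-1}\xto{d}T^{0})$, where $d$ has entries in $J$.
Since $\Hom(T,T[1])=0$, the map
\begin{align}\label{eq:rigid}
\End_{A}(T^{-1})\oplus\End_{A}(T^{0})\to\Hom_{A}(T^{-1},T^{0}),\qquad(f,f')\mapsto f'd-df
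\end{align}
is surjective.
Hence every morphism $T^{-1}\to T^{0}$ has entries in $J$, so no $Q_{i}$ is a summand of both terms.
Each $Q_{i}$ is a summand of one of them, because $T$ generates $\per A$.
Thus the class of $T$ in the Grothendieck group is $[T]=\sum_{i}c_{i}[Q_{i}]$ with all $c_{i}\neq 0$, and $|c_{i}|$ is the multiplicity of $Q_{i}$ in $T^{-1}\oplus T^{0}$.
We argue by induction on $\|T\|:=\sum_{i}|c_{i}|$, for all tuples $g$ at once.

If the $c_{i}$ all have the same sign, then $T$ is $A$ or $A[1]$, and we take $g'=g$.
Otherwise, there is an index $i$ modulo $n$ with $c_{i}<0<c_{i+1}$.
By Lemma \ref{lem:model}(2), we may suppose that $i=1$.
Put $a:=-c_{1}>0$ and $b:=c_{2}>0$.

We claim that $a\neq b$.
In \eqref{eq:rigid}, take the component $Q_{1}^{\oplus a}\to Q_{2}^{\oplus b}$ and reduce its entries modulo $J^{2}$.
Since $e_{2}(J/J^{2})e_{1}=\kk x\oplus\kk y$ (see the proof of Lemma \ref{lem:isomorphism}), we obtain a surjection onto a space of dimension $2ab$.
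As $d$ has entries in $J$, the result depends only on the reductions modulo $J$ of the $Q_{1}^{\oplus a}$-block of $f$ and the $Q_{2}^{\oplus b}$-block of $f'$.
Hence this surjection factors through $M_{a}(\kk)\oplus M_{b}(\kk)$, and it kills the pair of identity matrices.
Therefore $a^{2}+b^{2}-1\geq 2ab$, which proves the claim.

Apply Proposition \ref{prop:Rickard}(2) to the complexes of Proposition \ref{prop:mutation} with $i=1$.
We obtain tilting complexes over $A$,
\[
M':=U\oplus\bigoplus_{j\neq 2}Q_{j}
\qquad\text{and}\qquad
M'':=V\oplus\bigoplus_{j\neq 1}Q_{j},
\]
where $U$ now denotes $(Q_{1}^{\oplus 2}\to Q_{2})$ in degrees $0,1$, and $V$ denotes $(Q_{1}\to Q_{2}^{\oplus 2})$ in degrees $-1,0$.
Let $M$ be either of them.
We check that
\begin{align}\label{eq:relative}
\Hom(M,T[p])=0\quad(p>0)\qquad\text{and}\qquad\Hom(T,M[p])=0\quad(p>1).
\end{align}
For degree reasons, only $\Hom(T,U[2])$ and $\Hom(V,T[1])$ have to be considered.
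The former is a quotient of $\Hom(T^{-1},U[1])$, which vanishes because $M'$ is tilting and $Q_{2}$ is not a summand of $T^{-1}$.
The latter is a quotient of $\Hom(V,T^{0}[1])$, which vanishes because $M''$ is tilting and $Q_{1}$ is not a summand of $T^{0}$.
This proves \eqref{eq:relative}.

We have $\End(M)\cong A(\tilde{g})$ for a tuple $\tilde{g}$ which is Hurwitz equivalent to $g$.
Take a triangle equivalence $\per A\to\per A(\tilde{g})$ sending $M$ to $A(\tilde{g})$, and let $\tilde{T}$ be the image of $T$.
By \eqref{eq:two-term} and \eqref{eq:relative}, $\tilde{T}$ is a basic two-term tilting complex.
The number $\|\tilde{T}\|$ is the sum of the absolute values of the coordinates of $[T]$ with respect to the indecomposable summands of $M$.

If $a>b$, take $M=M'$.
Since $[Q_{2}]=2[Q_{1}]-[U]$, we have
\[
-a[Q_{1}]+b[Q_{2}]=(2b-a)[Q_{1}]-b[U],\qquad\text{where }|2b-a|<a.
\]
If $a<b$, take $M=M''$.
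Since $[Q_{1}]=2[Q_{2}]-[V]$, we have
\[
-a[Q_{1}]+b[Q_{2}]=a[V]+(b-2a)[Q_{2}],\qquad\text{where }|b-2a|<b.
\]
The other coordinates are unchanged, so $\|\tilde{T}\|<\|T\|$ in both cases.
As $\End(T)\cong\End(\tilde{T})$, the induction hypothesis applies.
\end{proof}

\section{Two-term equivalence and perverse equivalence}

We combine the results of the preceding sections to answer Question \ref{que:Rouquier}.

\begin{definition}\label{def:two-term}
Two algebras $A$ and $B$ are \emph{two-term equivalent} if there are algebras $A=B_{0},B_{1},\ldots,B_{l}=B$ such that each $B_{i+1}$ is isomorphic to the endomorphism algebra of a two-term tilting complex over $B_{i}$.
\end{definition}

This is an equivalence relation containing Morita equivalence.
Indeed, if $T$ is a two-term tilting complex over $A$, then \eqref{eq:two-term} shows that the equivalence of Proposition \ref{prop:Rickard}(1) sends $A[1]$ to a two-term tilting complex over $\End(T)$.

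Let us recall the notion of perverse equivalence from \cite{Ro06,CR17}.
For a Serre subcategory $\A$ of the category $\mod A$ of finite-dimensional modules, let $\Db_{\A}(\mod A)$ consist of the complexes with cohomology in $\A$.
A triangle equivalence $F\colon\Db(\mod A)\to\Db(\mod B)$ is \emph{perverse} if there are chains of Serre subcategories
\[
0=\A_{0}\subseteq\cdots\subseteq\A_{l}=\mod A
\qquad\text{and}\qquad
0=\B_{0}\subseteq\cdots\subseteq\B_{l}=\mod B
\]
and integers $p_{1},\ldots,p_{l}$ with the following properties for each $i$: the functor $F$ restricts to an equivalence $\Db_{\A_{i}}(\mod A)\to\Db_{\B_{i}}(\mod B)$, and $F[-p_{i}]$ induces an equivalence $\A_{i}/\A_{i-1}\to\B_{i}/\B_{i-1}$.

When $A$ is symmetric, each set of simple modules determines a two-term tilting complex, the Okuyama--Rickard complex.
The associated equivalences are the \emph{elementary} perverse equivalences.
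We need the following known fact.

\begin{proposition}[{\cite[Section 2.6]{Ro06}, \cite[Section 5]{CR17}}]\label{prop:perverse}
A perverse equivalence between symmetric algebras is a composite of elementary perverse equivalences, their inverses, shifts, and an equivalence which preserves the module categories.
Consequently, symmetric algebras related by a sequence of perverse equivalences are two-term equivalent.
\end{proposition}

The intermediate algebras in such a sequence are automatically symmetric, since this property is invariant under derived equivalence \cite{Ri91}.

We can now describe the two-term equivalence class of $A(g)$.

\begin{theorem}\label{thm:classification}
Let $g\in G^{n}$.
\begin{enumerate}
\item A basic algebra is two-term equivalent to $A(g)$ if and only if it is isomorphic to $A(g')$ for some $g'$ which is Hurwitz equivalent to $g$.
\item If $g''\in G^{n}$ and $A(g'')$ is two-term equivalent to $A(g)$, then $\ind(g'')=\ind(g)$.
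\end{enumerate}
\end{theorem}
\begin{proof}
(1) The ``if'' part follows from Lemma \ref{lem:model}(2) and Propositions \ref{prop:Rickard}(2) and \ref{prop:mutation}.
For the converse, take a chain as in Definition \ref{def:two-term}, and replace all the algebras and tilting complexes in it by their basic versions.
Then apply Proposition \ref{prop:reduction} at each step.

(2) By (1), we have $A(g'')\cong A(g')$ with $g'$ Hurwitz equivalent to $g$.
Proposition \ref{prop:index} gives $\ind(g'')=\ind(g')=\ind(g)$.
\end{proof}

Our main result is now within reach.

\begin{theorem}\label{thm:main}
Let $\kk$ be a field.
\begin{enumerate}
\item If $\kk$ is not algebraic over a finite field, then there are infinitely many pairwise derived equivalent symmetric $\kk$-algebras, each of dimension $512$ and with eight simple modules, no two of which are two-term equivalent.
\item For arbitrary $\kk$ and every $N\geq 1$, there are $N$ pairwise derived equivalent symmetric $\kk$-algebras with eight simple modules, no two of which are two-term equivalent.
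\end{enumerate}
In both cases, no two of the algebras are related by a sequence of perverse equivalences.
\end{theorem}
\begin{proof}
Let $D=\langle r,s\rangle\subseteq G$ and $g^{(m)}$ be as in Example \ref{ex:dihedral}, and put $A_{m}:=A(g^{(m)})$.
For the tuple $g^{(m)}$, the elements of Theorem \ref{thm:twist} are
\[
h=r^{m}\cdot r^{-m}\cdot r^{m+1}s\cdot(r^{m}s)^{-1}=r
\qquad\text{and}\qquad
h'=1,
\]
and the resulting tuple is $g^{(m+1)}$.
Hence the algebras $A_{m}$ $(m\geq 1)$ are pairwise derived equivalent.
By Theorem \ref{thm:classification}(2), it remains to choose $W$ and $D$ so that the indices of the $g^{(m)}$ are distinct.

(1) By the hypothesis on $\kk$, there is an element $q\in\kk^{\times}$ of infinite order.
Let $W=\kk\xi\oplus\kk\eta$ with $\beta(\xi,\eta)=1$ and $\beta(\xi,\xi)=\beta(\eta,\eta)=0$, so that $Z=\kk[\xi,\eta]/(\xi^{2},\eta^{2})$.
Define isometries by
\[
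r(\xi)=q\xi,\quad r(\eta)=q^{-1}\eta,\qquad s(\xi)=\eta,\quad s(\eta)=\xi.
\]
They generate an infinite dihedral group, and $\ind(g^{(m)})=4m$ for all $m\geq 1$ by Example \ref{ex:dihedral}.
Moreover, $\dim_{\kk}A_{m}=2\cdot 8^{2}\cdot 4=512$.

(2) Let $D$ be the dihedral group in which $r$ has order $2\cdot N!$.
Let $W=\kk D$, with the form for which the elements of $D$ are orthonormal.
Left multiplication embeds $D$ in $G$, and $\ind(g^{(m)})=4m$ for $1\leq m\leq N$ by Example \ref{ex:dihedral}.

The final assertion follows from Proposition \ref{prop:perverse}.
\end{proof}

We close with a consequence for mutation.
Two basic tilting complexes over a symmetric algebra lie in the same \emph{mutation class} if they are connected by left and right mutations in the sense of \cite{AI12}, taken with respect to arbitrary direct summands.

\begin{corollary}
Suppose that $\kk$ is not algebraic over a finite field.
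Then there is a symmetric $\kk$-algebra $A$ such that the group of triangle autoequivalences of $\per A$ has infinitely many orbits on the set of mutation classes of tilting complexes.
\end{corollary}
\begin{proof}
Let $A_{m}$ $(m\geq 1)$ be the algebras in the proof of Theorem \ref{thm:main}(1), and put $A:=A_{1}$.
For each $m$, choose a tilting complex $X_{m}$ over $A$ with $\End(X_{m})\cong A_{m}$.
A mutation of a tilting complex $X$ is, up to shift, a two-term tilting complex over $\End(X)$, and an autoequivalence preserves endomorphism algebras.
Hence the two-term equivalence class of $\End(X)$ depends only on the orbit of the mutation class of $X$.
By Theorem \ref{thm:main}(1), the $X_{m}$ give pairwise distinct orbits.
\end{proof}

\end{document}
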